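\documentclass[a4paper,12pt]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cH}{\mathcal H}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cI}{\mathcal I}
\newcommand{\cG}{\mathcal G}
\newcommand{\cF}{\mathcal F}
\newcommand{\bA}{\mathbf A}
\newcommand{\bB}{\mathbf B}
\newcommand{\bG}{\mathbf G}
\newcommand{\bM}{\mathbf M}
\newcommand{\bN}{\mathbf N}
\newcommand{\bGL}{\mathbf{GL}}
\newcommand{\bSp}{\mathbf{Sp}}
\newcommand{\rH}{\widetilde H}
\newcommand{\rC}{\widetilde C}
\DeclareMathOperator{\Gl}{GL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\U}{U}
\DeclareMathOperator{\Orth}{O}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\diag}{diag}
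\DeclareMathOperator{\dlog}{dlog}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem*{SharpTheorem}{Theorem \ref{th:sharp}}
\newtheorem*{AlgebraTheorem}{Theorem \ref{th:algebra}}
\newtheorem*{CellTheorem}{Theorem \ref{th:cells}}
\theoremstyle{definition}
\newtheorem*{Remark}{Remark}
\newtheorem*{Example}{Example}

\title{Optimal homological stability for unitary groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We double the known homological stability range for unitary groups over infinite fields with non-trivial involution and for hermitian forms over quaternion algebras, and we show that the new ranges are optimal. The anisotropic kernel and the characteristic are arbitrary. For unitary groups over a division algebra of degree $d\geq 2$ with infinite centre we obtain a range of slope $d/(d-1)$, and of slope two if the algebra is built from quadratic extensions. The proofs reduce the problem to symplectic groups.
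\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

Let $G_0\subset G_1\subset G_2\subset\cdots$ be a series of classical groups. In most cases it has long been known that $H_k(G_n)$ is independent of $n$ once $n$ is large. We ask how large $n$ has to be. Homology is that of discrete groups, with integer coefficients unless stated otherwise.

For general and special linear groups over infinite fields, the answer is known from \cite{Sus,NS,HT,Sch17}. We consider isometry groups of forms. Let $D$ be a division ring with infinite centre and with an involution $J$, and let $\varepsilon=\pm1$. A non-degenerate trace-valued $(\varepsilon,J)$-hermitian space of Witt index $n$ has the form $\cH_n\perp W$, with $\cH_n$ hyperbolic and $W$ anisotropic. We fix $W$ and put
\[
  G_n=\U(\cH_n\perp W).
\]
Essert \cite[Theorem 3.8]{Ess} proved that $H_k(G_{n+1},G_n)=0$ for $k\leq n$ and $n\geq2$, improving on results of Mirzaii and van der Kallen \cite{MvdK,Mir}. Sprehn and Wahl \cite{SW} obtained the range $k\leq n$ over all fields except $\mathbb F_2$. For orthogonal groups it is best possible. For symplectic groups over infinite fields, Schlichting \cite{Sch22} extended it to the optimal range $k\leq 2n+1$. For $J\neq\id$, the best range we know of in the literature is still $k\leq n$.

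\paragraph{Homological stability results} Our main result determines the optimal range for the remaining forms over infinite fields, and for hermitian forms over quaternion algebras.

\begin{SharpTheorem}[Fields and quaternion algebras]
Let $D$ have infinite centre and let $n\geq0$. Then $H_k(G_{n+1},G_n)=0$ in each of the following cases:
\begin{enumerate}
\item[(a)] $D$ is a field, $J\neq\id$, $W=0$ and $k\leq 2n$;
\item[(b)] $D$ is a field, $J\neq\id$, $W\neq0$ and $k\leq 2n+1$;
\item[(c)] $D$ is a quaternion algebra, $J$ is its canonical involution, $\varepsilon=1$ and $k\leq 2n+1$.
\end{enumerate}
\end{SharpTheorem}

\noindent None of these three bounds can be raised, for any $n$ (Theorem \ref{th:optimal}). In cases (a) and (b) this is already seen for the groups $\U(p,q)$ over the complex numbers.

For general division algebras, write $F$ for the field of central elements fixed by $J$.

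\begin{AlgebraTheorem}[Division algebras]
Let $D$ be a division algebra of degree $d\geq2$ over an infinite centre, and let $J$, $\varepsilon$, $W$ and $n\geq 0$ be arbitrary. Then $H_k(G_{n+1},G_n)=0$ for
\[
  k<\frac{d}{d-1}\,(n+1)-2 .
\]
If there is a chain of subalgebras $F=D_0\subset D_1\subset\dots\subset D_r=D$ with $[D_i:D_{i-1}]=2$ for all $i$, then $H_k(G_{n+1},G_n)=0$ for $k\leq 2n+1-r$.
\end{AlgebraTheorem}

\noindent The first range is larger than Essert's as soon as $n\geq 2d-2$. It gives $k\leq 2n-1$ for all forms over quaternion algebras. The second range applies to tensor products of quaternion algebras and to crossed products whose group is a $2$-group.

\paragraph{The method} Essert studies the action of $G_n$ on the opposition complex of its building. This complex has dimension $n-1$, which accounts for the slope one. We also use complexes of dimension $n-1$, but we show that their \emph{equivariant} homology vanishes far beyond their dimension. To do so, we embed each of them in a highly connected poset of larger dimension. The additional vertices do not contribute to equivariant homology, because their stabilisers contain a torus which contracts their links.

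To state the outcome, let $\bG$ be the direct sum of the chain complexes of the groups $G_n$. It is a module over the analogous algebras $\bGL(D)$ and $\bSp(K)$, where $K\subset D$ is a suitable subfield. We write $Q^{\bA}\bM$ for the derived indecomposables of an $\bA$-module $\bM$. We say that they have vanishing line $(\mu,c)$ if their homology in rank $n$ vanishes in degrees below $\mu n-c$.

\begin{CellTheorem}[Vanishing lines]
In the setting of Section \ref{sec:forms}, the following hold.
\begin{enumerate}
\item[(i)] $Q^{\bGL(D)}\bG$ has vanishing line $(2,0)$.
\item[(ii)] If $F\subseteq E\subset D$ is a subalgebra of index $m\geq2$, then $Q^{\bGL(E)}\bGL(D)$ has vanishing line $(\frac m{m-1},1)$.
\item[(iii)] In the two cases of Section \ref{sec:symplectic}, $Q^{\bSp(K)}\bG$ has vanishing line $(2,1)$ if $D$ is commutative and $W=0$, and $(2,0)$ otherwise.
\end{enumerate}
\end{CellTheorem}

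\noindent Stability for $G_n$ then follows from Schlichting's theorem for $\Sp_{2n}(K)$, which we use as a black box.

The use of derived indecomposables follows Galatius, Kupers and Randal-Williams \cite{GKRW}, who also obtain a vanishing line of slope two from a product of two buildings. The torus argument of Lemma \ref{lem:centre} is a version of arguments in \cite{NS,Sch17,Sch22}. Complexes of subspaces in general position have been studied by many authors, see for example \cite{Mir,DKM}.

\paragraph{Remaining cases} It is natural to expect slope two for every division algebra. We do not prove this, although Theorem \ref{th:optimal} shows that no larger slope is possible in general. Nor do we show that the additive constants in Theorem \ref{th:algebra} are optimal. Our arguments do not apply to finite fields or to division rings of infinite dimension over their centre.

\medskip
The first part of the paper contains the homological tools. In the second part we study three families of posets and prove Theorem \ref{th:cells}. In the third part we deduce the stability theorems and prove optimality.

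\section{Homology}

This part provides two ways of comparing equivariant homology groups, and the algebra which turns their vanishing into stability. For group homology we refer to \cite{Bro}.

\subsection{Equivariant homology of posets}

We identify a poset $Z$ with its order complex. A \emph{flag} is a finite chain in $Z$, possibly empty. Comparable order-preserving maps are homotopic. In particular, $Z$ is contractible if there are $z_0\in Z$ and an order-preserving map $f\colon Z\to Z$ with $z\leq f(z)\geq z_0$ for all $z$.

If a group $\Gamma$ acts on $Z$, we put
\[
  \rH^\Gamma_j(Z)=H_j\bigl(\Gamma;\rC_*(Z)\bigr),
\]
where $\rC_*(Z)$ is the augmented chain complex. By the first spectral sequence of \cite[VII.5]{Bro}, if $\rH_j(Z)=0$ for all $j\leq q$, then $\rH^\Gamma_j(Z)=0$ for all $j\leq q$. The second spectral sequence takes the form
\begin{equation}\label{eq:ss}
  E^1_{p,q}=\bigoplus_\tau H_q(\Gamma_\tau)\ \Longrightarrow\ \rH^\Gamma_{p+q}(Z),\qquad p\geq-1,
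\end{equation}
where $\tau$ runs through representatives for the orbits of flags with $p+1$ members.

\begin{Lemma}\label{lem:add}
Let $Z'\subseteq Z$ be an invariant subposet such that distinct elements of $Z\setminus Z'$ are incomparable. For $z\in Z\setminus Z'$, let $\lk(z)$ be the join $Z'_{<z}*Z'_{>z}$. If $\rH_*^{\Gamma_z}(\lk(z))=0$ for all such $z$, then $\rH^\Gamma_*(Z')\cong\rH^\Gamma_*(Z)$.
\end{Lemma}

\begin{proof}
Up to a shift by one, $\rC_*(Z)/\rC_*(Z')$ is equivariantly isomorphic to $\bigoplus_z\rC_*(\lk(z))$. Now apply Shapiro's lemma.
\end{proof}

\subsection{Gradings}

Let $F$ be an infinite field and let $V=\bigoplus_{i\in\Z}V^i$ be a finite-dimensional graded $F$-vector space. For $x\in F^\times$, let $\lambda(x)$ act on $V^i$ as multiplication by $x^i$. A subspace is \emph{graded} if it is the sum of its intersections with the $V^i$.

\begin{Definition}
Let $\Gamma\leq\Gl_F(V)$ contain $\lambda(F^\times)$ and preserve all subspaces $V^{\geq i}$. Let $L\leq\Gamma$ consist of the elements preserving every $V^i$, and let $N\leq\Gamma$ consist of those acting trivially on every $V^{\geq i}/V^{\geq i+1}$. We call $\Gamma$ \emph{adapted} to the grading if $\Gamma=N\rtimes L$.
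\end{Definition}

\begin{Lemma}\label{lem:centre}
If $\Gamma$ is adapted, then $H_*(L)\to H_*(\Gamma)$ is an isomorphism.
\end{Lemma}

\begin{proof}
We may take coefficients in a prime field. It suffices to show that $H_*(L;H_q(N))=0$ for $q>0$. The subgroups
\[
  N_j=\{g\in N:(g-1)V^{\geq i}\subseteq V^{\geq i+j}\text{ for all }i\},\qquad j\geq1,
\]
form a finite central series. The quotient $B_j=N_j/N_{j+1}$ is an additive subgroup of $\bigoplus_i\Hom(V^i,V^{i+j})$, on which conjugation by $\lambda(x)$ is multiplication by $x^j$. By the Lyndon/Hochschild-Serre spectral sequence, the $F^\times$-module $H_q(N)$ has a finite filtration whose quotients are subquotients of modules $B=\bigotimes_jH_{q_j}(B_j)$ with $\sum q_j=q$.

The action on $B$ extends to a map $\rho\colon F\to\End(B)$, and $\rho(0)=0$ since some $q_j$ is positive. This map is polynomial, in the sense that for large $m$
\[
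  \sum_{I\subseteq\{1,\dots,m\}}(-1)^{|I|}\rho(u_I)=0\quad\text{for all }u_1,\dots,u_m\in F,\text{ where }u_I=\sum_{i\in I}u_i .
\]
Indeed, composites and tensor products of polynomial maps are polynomial, and $x\mapsto x^j$ is polynomial. So is $\End(B_j)\to\End(H_i(B_j))$: by the K\"unneth formula, its alternating sum factors through the degree $i$ part of $\rH_*(B_j)^{\otimes m}$, which is zero for $m>i$.

Take $m$ large enough for all these $B$. As $F$ is infinite, we can arrange that $u_I\neq0$ for all $I\neq\emptyset$. The element $s=-\sum_{I\neq\emptyset}(-1)^{|I|}\lambda(u_I)$ of $\Z L$ then acts nilpotently on $H_q(N)$. But $s$ is a combination of central elements of $L$ with augmentation $1$, so it induces the identity on $H_*(L;H_q(N))$. Hence this group is zero.
\end{proof}

\begin{Lemma}\label{lem:contract}
Let $\Gamma$ be adapted.
\begin{enumerate}
\item[(a)] The stabiliser in $\Gamma$ of a tuple of graded subspaces is adapted.
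\item[(b)] Let $Z$ be a $\Gamma$-poset whose elements are subspaces of $V$, not necessarily ordered by inclusion, and let $Z^0$ be the subposet of graded subspaces. If every flag in $Z$ is $\Gamma$-conjugate to a flag in $Z^0$, and if $Z^0$ is contractible, then $\rH^\Gamma_*(Z)=0$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $\tau$ and $\tau'$ be tuples of graded subspaces with $ul\tau=\tau'$, where $u\in N$ and $l\in L$. Passing to associated graded spaces gives $l\tau=\tau'$. For $\tau=\tau'$ this proves (a). In the situation of (b), it shows that $L$-orbits of flags in $Z^0$ correspond bijectively to $\Gamma$-orbits of flags in $Z$. By (a) and Lemma \ref{lem:centre}, corresponding stabilisers have the same homology. Comparing the spectral sequences \eqref{eq:ss}, we get $\rH^\Gamma_*(Z)\cong\rH^L_*(Z^0)=0$.
\end{proof}

\subsection{Modules over a series of groups}

A \emph{series} is a sequence of groups $(A_n)_{n\geq0}$ with $A_0=1$, together with associative and unital homomorphisms $A_i\times A_j\to A_{i+j}$. It \emph{acts} on a sequence $(G_n)_{n\geq0}$ if we are given associative and unital homomorphisms $A_i\times G_j\to G_{i+j}$. Taking normalised bar complexes and the shuffle product, we obtain a differential graded algebra $\bA=\bigoplus_nC_*(A_n)$ and a left $\bA$-module $\bG=\bigoplus_nC_*(G_n)$. We call $n$ the \emph{rank}.

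All our modules are $\Z$-free and live in non-negative ranks and degrees. For a right module $\bN$ and a left module $\bM$, the symbol $\bN\otimes_\bA\bM$ denotes the derived tensor product, given by the bar construction $\bigoplus_p\bN\otimes(\bA_{>0})^{\otimes p}\otimes\bM$. We put $Q^\bA\bM=\Z\otimes_\bA\bM$. If $\bA\to\bB$ comes from a morphism of series and $\bM$ is a $\bB$-module, then
\begin{equation}\label{eq:change}
  Q^\bA\bM\simeq(Q^\bA\bB)\otimes_\bB\bM .
\end{equation}

\begin{Definition}
A complex $\bM=\bigoplus_n\bM_n$ has \emph{vanishing line} $(\mu,c)$ if $H_k(\bM_n)=0$ whenever $k<\mu n-c$.
\end{Definition}

\begin{Lemma}\label{lem:lines}
Let $\bN$ be a right and $\bM$ a left $\bA$-module.
\begin{enumerate}
\item[(a)] If $\bN$ has vanishing line $(\mu,c)$ and $Q^\bA\bM$ has vanishing line $(\mu,c')$, then $\bN\otimes_\bA\bM$ has vanishing line $(\mu,c+c')$.
\item[(b)] Suppose that $\bN_0=\Z$, that $\bN$ has vanishing line $(\mu,1)$, and that $\bN\otimes_\bA\bM$ has vanishing line $(\mu,c)$. Then $Q^\bA\bM$ has vanishing line $(\mu,c)$.
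\end{enumerate}
\end{Lemma}

\begin{proof}
The submodules $\bN_{\geq i}$ induce a finite filtration of $(\bN\otimes_\bA\bM)_n$ with quotients $\bN_i\otimes(Q^\bA\bM)_{n-i}$. The K\"unneth formula gives (a). For (b), consider the exact sequence
\[
  H_k\bigl((\bN\otimes_\bA\bM)_n\bigr)\to H_k\bigl((Q^\bA\bM)_n\bigr)\to H_{k-1}\bigl((\bN_{\geq1}\otimes_\bA\bM)_n\bigr).
\]
The filtration of the last term only involves $Q^\bA\bM$ in ranks below $n$. By induction on $n$, this term vanishes for $k-1<\mu n-c-1$.
\end{proof}

\noindent The stabilisation map $G_n\to G_{n+1}$ is multiplication by the identity element of $A_1$.

\begin{Proposition}\label{prop:transfer}
Suppose that $H_k(A_n,A_{n-1})=0$ for $n\geq1$ and $k<\mu n$, and that $Q^\bA\bG$ has vanishing line $(\mu,c)$. Then $H_k(G_{n+1},G_n)=0$ for $k<\mu(n+1)-c$.
\end{Proposition}

\begin{proof}
Left multiplication by the generator $\sigma\in C_0(A_1)$ is a map of right $\bA$-modules which raises rank by one. Its cone $\bN$ has vanishing line $(\mu,0)$. The complex $\bN\otimes_\bA\bG$ is quasi-isomorphic to the cone of $\sigma$ on $\bG$, whose homology in rank $n+1$ is $H_*(G_{n+1},G_n)$. Apply Lemma \ref{lem:lines}(a).
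\end{proof}

\noindent The next lemma connects this algebra with posets.

\begin{Lemma}\label{lem:bar}
Let $G_n$ act on a poset $Z$, and let $z_1<\dots<z_n$ be a flag such that every flag is conjugate to exactly one of its subflags. For every decomposition $n=n_1+\dots+n_p+n_0$ with $n_1,\dots,n_p\geq1$ and $n_0\geq0$, assume that the product map sends $A_{n_1}\times\dots\times A_{n_p}\times G_{n_0}$ to the stabiliser of
\[
  \tau=(z_{n_1}<z_{n_1+n_2}<\dots<z_{n_1+\dots+n_p})
\]
by a homology isomorphism. Then $H_k((Q^\bA\bG)_n)\cong\rH^{G_n}_{k-1}(Z)$.
\end{Lemma}

\begin{proof}
The complex $(Q^\bA\bG)_n$ is the total complex of a double complex with $p$-th column
\[
  \bigoplus C_*(A_{n_1})\otimes\dots\otimes C_*(A_{n_p})\otimes C_*(G_{n_0}).
\]
The horizontal differential is the alternating sum of the $p$ maps which multiply two adjacent factors. The $i$-th of them corresponds to deleting the $i$-th member of $\tau$.

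Let $F_*$ be the normalised standard resolution. Compose the shuffle map with the map $C_*((G_n)_\tau)\to F_*(G_n)\otimes_{G_n}\rC_{p-1}(Z)$ given by $f\otimes1\mapsto f\otimes\tau$. With the usual signs, this defines a map of double complexes. It is a quasi-isomorphism on each column by the Eilenberg--Zilber theorem, Shapiro's lemma and the hypothesis.
\end{proof}

\section{Geometry}

We now construct three highly connected posets and compare each with a subposet to which Lemma \ref{lem:bar} applies.

\subsection{Hermitian spaces}\label{sec:forms}

From now on, $D$ is a division algebra of finite dimension over its infinite centre. It carries an involution $a\mapsto\bar a$, and $F$ is the field of fixed central elements. Then $F$ is infinite and $\dim_FD<\infty$. Vector spaces are right vector spaces.

Every non-zero $u\in D$ with $u^J=-u$ turns a hermitian form $h_0$ with respect to $J$ into the skew-hermitian form $uh_0$ with respect to the involution $a\mapsto ua^Ju^{-1}$. This changes neither the unitary group nor $F$, and it preserves trace-valuedness. Such an element exists if $J\neq\id$. So in all cases of interest to us we may assume that the form $h$ satisfies
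\[
  h(va,wb)=\bar a\,h(v,w)\,b,\qquad h(w,v)=-\overline{h(v,w)},\qquad h(v,v)\in\{a-\bar a:a\in D\}.
\]
We allow the involution to be trivial, which is the symplectic case.

Write $V=\cH_n\perp W$. The space $\cH_n$ has a basis $e_1,f_1,\dots,e_n,f_n$ with $h(e_i,f_j)=\delta_{ij}$ and $h(e_i,e_j)=h(f_i,f_j)=0$. Any family of $2n$ vectors with these products is called a \emph{hyperbolic family}. We use two standard facts, see \cite{HOM,Tits}. First, every isometry between subspaces of $V$ extends to an element of $G_n$ (Witt's theorem). Second, any two flags of totally isotropic subspaces lie in a common apartment, that is, their members are spanned by subsets of one hyperbolic family.

The series $\Gl_n(D)$ acts on $(G_n)$: a matrix $g$ acts on the span of the $e_i$, and its conjugate transposed inverse acts on the span of the $f_i$. If $K\supseteq F$ is a subfield of $D$ fixed pointwise by the involution, then $h$ is symplectic on the $K$-span of the $e_i$ and $f_i$. So the series $\Sp_{2n}(K)$ acts on $(G_n)$ as well. The two resulting actions of $\Gl_n(K)$ agree. We write $\bGL(D)$ and $\bSp(K)$ for the corresponding algebras.

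\subsection{General position}

Let $\Lambda$ be the lattice of subspaces of a finite-dimensional vector space, or a product of two such lattices. The dimension of a pair is the sum of the two dimensions. Let $P\mapsto P^\dagger$ be an order-reversing map on $\Lambda$ such that $P^\dagger$ has codimension $\dim P$.

\begin{Lemma}\label{lem:cone}
Let $\cR\subseteq\Lambda\setminus\{0\}$ be closed under passing to smaller non-zero elements, and let $t\geq1$. Suppose that for every finite set $\cF\subseteq\cR$ of elements of dimension less than $t$, there is $T\in\cR$ of dimension $t$ with
\[
  P+(T\cap P^\dagger)\in\cR\qquad\text{for all }P\in\cF.
\]
Then $\rH_j(\cR)=0$ for $j\leq t-2$.
\end{Lemma}

\begin{proof}
The non-zero elements strictly below an element of dimension $p$ form a bouquet of $(p-2)$-spheres. This is the Solomon--Tits theorem; for a pair of non-zero subspaces, the poset in question is the suspension of a join of two buildings. Adding the elements of dimension at least $t$ in order of increasing dimension therefore creates no new homology in degrees $j\leq t-2$. So every class in these degrees is supported on a finite set $\cF$ as in the statement.

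To a non-empty flag $P_0<\dots<P_p$ in $\cF$ we assign the elements
\[
  P_0\ \leq\ P_0+(T\cap P_p^\dagger)\ \geq\ T\cap P_p^\dagger\ \leq\ T .
\]
They lie in $\cR$, since $T\cap P_p^\dagger\neq0$ and the second one is contained in $P_p+(T\cap P_p^\dagger)$. Each defines an order-reversing map from the barycentric subdivision of $\cF$ to $\cR$. The first map is homotopic to the inclusion of $\cF$, and the last one is constant.
\end{proof}

\noindent We find $T$ by a density argument. By a \emph{polar space} we mean a space as in Section \ref{sec:forms}, or a quadratic space over $F$ with non-degenerate polar form. Its \emph{singular} subspaces are those on which the form vanishes. Two of them are \emph{opposite} if they are paired perfectly. Sets of subspaces carry the Zariski topology induced from a Grassmannian over $F$.

\begin{Lemma}\label{lem:irreducible}
Consider a polar space of Witt index $\ell$. Let $t=\ell-1$ if it is a hyperbolic quadratic space and $t=\ell$ otherwise, and assume $t\geq1$. Then the set of singular subspaces of dimension $t$ is irreducible, and so is the set of pairs of such subspaces.
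\end{Lemma}

\begin{proof}
Fix opposite subspaces $T^+$ and $T^-$ of dimension $t$, and put $U=(T^+\oplus T^-)^\perp$. The singular subspaces opposite $T^-$ are graphs of maps $(\alpha,\beta)\colon T^+\to U\oplus T^-$. Here $\alpha$ is arbitrary. We regard $\beta$ as a sesquilinear form on $T^+$. It ranges over a translate of the space of hermitian forms (alternating forms, in the quadratic case), and the translation can be chosen to depend quadratically on $\alpha$. So these subspaces form the image of an $F$-vector space under a polynomial map. Since $F$ is infinite, this image is irreducible.

Any two chambers of a thick spherical building have a common opposite \cite[3.30]{Tits}. We apply this to the building of the polar space, or to the oriflamme building in the hyperbolic quadratic case. It follows that any two singular subspaces of dimension $t$ lie in a common irreducible set of the above kind. Hence any two non-empty open sets meet. The same argument works for pairs.
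\end{proof}

\subsection{The building of isotropic subspaces}

Let $\Delta$ be the poset of non-zero totally isotropic subspaces of $V=\cH_n\perp W$, where $n\geq1$.

\begin{Proposition}\label{prop:building}
We have $\rH^{G_n}_j(\Delta)=0$ for $j\leq 2n-2$.
\end{Proposition}

\begin{proof}
Let $\cR$ be the poset of pairs $(X,Y)\neq(0,0)$ of totally isotropic subspaces with $X\cap Y=0$. Put $(X,Y)^\dagger=(X^\perp,Y^\perp)$.

\emph{Step 1: $\rH_j(\cR)=0$ for $j\leq2n-2$.} For $P=(X,Y)\in\cR\cup\{0\}$, let $O_P$ be the set of pairs $T=(T_1,T_2)$ of maximal totally isotropic subspaces with the following two properties:
\begin{itemize}
\item $T\cap P^\dagger$ has the minimal possible dimension $2n-\dim P$;
\item the two components of $P+(T\cap P^\dagger)$ span a subspace of dimension $2n$.
\end{itemize}
These are conditions of maximal rank, so $O_P$ is open. If $T\in O_P$, then $P+(T\cap P^\dagger)\in\cR$, because both components are totally isotropic and so have dimension at most $n$.

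To see that $O_P\neq\emptyset$, choose a hyperbolic family such that $X$ and $Y$ are spanned by subsets of it. These subsets are disjoint, and neither contains both vectors of a hyperbolic pair. We can therefore enlarge them to complementary subsets which span totally isotropic subspaces $\hat X$ and $\hat Y$. In the basis of $\hat X$, replace each vector lying in $X$ by its hyperbolic partner, and let $T_1$ be the span of the result. Define $T_2$ in the same way from $\hat Y$ and $Y$. Then $P+(T\cap P^\dagger)=(\hat X,\hat Y)$ and $T\in O_P$.

By Lemma \ref{lem:irreducible}, any finitely many of the sets $O_P$, including $O_0$, have a common point. So Lemma \ref{lem:cone} applies with $t=2n$.

\emph{Step 2: $\rH^{G_n}_*(\Delta)\cong\rH_*^{G_n}(\cR)$.} Let $\cR_p\subseteq\cR$ consist of the pairs with $X\neq0$ or $\dim Y\leq p$. Then $\cR_n=\cR$, and $(X,Y)\mapsto(X,0)$ is an equivariant deformation retraction of $\cR_0$ onto $\Delta$. We apply Lemma \ref{lem:add} to $\cR_{p-1}\subseteq\cR_p$.

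Let $\dim Y=p$ and $\Gamma=(G_n)_Y$. The upper link of $(0,Y)$ consists of the pairs $(X,Y')\in\cR$ with $X\neq0$ and $Y'\supseteq Y$. Replacing $Y'$ by $Y$, we retract the link $\Gamma$-equivariantly onto $Z=Z_-*Z_+$. Here $Z_-$ consists of the non-zero proper subspaces of $Y$, and $Z_+$ of the non-zero totally isotropic subspaces $X$ with $X\cap Y=0$.

Choose $Y^*$ opposite $Y$, and grade $V$ by
\[
  V^1=Y,\qquad V^0=(Y\oplus Y^*)^\perp,\qquad V^{-1}=Y^*.
\]
The parabolic subgroup $\Gamma$ is adapted, and it permutes the choices of $Y^*$ transitively. Every flag in $Z_+$ lies in an apartment with $Y$, so it is graded for some choice of $Y^*$. The members of $Z_-$ are graded for every choice. Thus every flag in $Z$ is conjugate to a graded one.

A graded member of $Z_+$ has the form $X=X^0\oplus X^{-1}$, and $X\subseteq X^0\oplus Y^*\supseteq Y^*$ contracts $Z_+^0$. Hence $Z^0$ is contractible, and Lemma \ref{lem:contract} gives $\rH^\Gamma_*(Z)=0$.
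\end{proof}

\begin{Remark}
Equivalently, the homology of $G_n$ with coefficients in its Steinberg module vanishes in degrees below $n$. For split groups over arbitrary fields, vanishing in about half this range is proved in \cite{APS}.
\end{Remark}

\subsection{Subspaces over a subalgebra}

Let $F\subseteq E\subset D$ be a subalgebra of index $m\geq2$, and put $\mu=m/(m-1)$. In this section $V=D^n$ with $n\geq1$, and $G=\Gl_n(D)$. No form is involved.

\begin{Definition}
An $E$-subspace $P\subseteq V$ is \emph{independent} if $P\otimes_ED\to V$ is injective, and \emph{spanning} if this map is surjective. It is \emph{generic} if it is independent or spanning. We write $\cI$ for the poset of non-zero independent subspaces.
\end{Definition}

\begin{Proposition}\label{prop:subalgebra}
We have $\rH_j^G(\cI)=0$ for $j<\mu n-2$.
\end{Proposition}

\begin{proof}
Dimensions are taken over $E$. For a generic subspace $P$, let $\cG_p(P)$ be the poset of non-zero generic subspaces of $V$ which lie in $P$ and have dimension at most $p$. Thus $\cI=\cG_n(V)$.

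\emph{Step 1: if $0\leq p<\dim P$, then $\rH_j(\cG_p(P))=0$ for $j\leq p-2$.} We use induction on $p$, the case $p=0$ being trivial. Let $\cF\subseteq\cG_{p-1}(P)$ be finite. If $X\in\cF$ is not spanning, then $P\not\subseteq XD$. This is clear if $P$ is spanning, and follows from $\dim X<\dim P$ if $P$ is independent. As $E$ is infinite, there is a non-zero $v\in P$ outside all these subspaces $XD$. Every $X+vE$ with $X\in\cF$ is then generic, and $X\subseteq X+vE\supseteq vE$ contracts $\cF$ in $\cG_p(P)$. So $\cG_{p-1}(P)\to\cG_p(P)$ is zero on reduced homology. On the other hand,
\[
  H_j\bigl(\cG_p(P),\cG_{p-1}(P)\bigr)\cong\bigoplus_{X\in\cG_p(P),\ \dim X=p}\rH_{j-1}\bigl(\cG_{p-1}(X)\bigr),
\]
which vanishes for $j\leq p-2$ by induction. The claim follows.

\emph{Step 2: if $n<p<\mu n$, then $\rH^G_*(\cG_{p-1}(V))\cong\rH^G_*(\cG_p(V))$.} Let $P$ be spanning of dimension $p$, with stabiliser $\Gamma$ and link $Z=\cG_{p-1}(P)$. By Lemma \ref{lem:add}, we have to show that $\rH^\Gamma_*(Z)=0$.

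Let $\Phi$ be the left $E$-space of $D$-linear maps $\varphi\colon V\to D$ with $\varphi(P)\subseteq E$. It is the kernel of an $E$-linear map $\Hom_D(V,D)\to(D/E)^p$. Since $mn>(m-1)p$, we have $\Phi\neq0$. As $P$ is spanning, $\Phi$ embeds in $\Hom_E(P,E)$. So there are a basis $\varphi_1,\dots,\varphi_a$ of $\Phi$ and vectors $v_1,\dots,v_a\in P$ with $\varphi_i(v_j)=\delta_{ij}$. Put
\[
  V^1=\bigcap_i\ker\varphi_i,\qquad P^1=P\cap V^1,\qquad P^0=\sum_iv_iE,\qquad V^0=P^0D .
\]
Then $V=V^1\oplus V^0$ and $P=P^1\oplus P^0$. The subspace $P^0$ is non-zero and independent. The subspace $P^1$ is not independent, since $P$ is not. The group $\Gamma$ preserves $\Phi$ and hence $V^1$. So it is the stabiliser of the graded subspace $P$ in the parabolic subgroup $G_{V^1}$, and it is adapted by Lemma \ref{lem:contract}(a).

For every flag of subspaces $X_i\subseteq P$, there is a complement $C$ of $P^1$ in $P$ with $X_i=(X_i\cap P^1)\oplus(X_i\cap C)$ for all $i$. It is the graph of an $E$-linear map $P^0\to P^1$. As $P^0$ is independent, this map extends to a $D$-linear map $V^0\to V^1$. Thus $C=uP^0$ for some $u\in N$, and $u^{-1}$ makes the flag graded.

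A graded subspace $X=X^1\oplus X^0$ of $P$ is generic if and only if either $X^1$ is independent, or $X^1D=V^1$ and $X^0=P^0$. In both cases $X^1\oplus P^0$ is generic. Moreover, $X^1=P^1$ forces $X=P$. Hence $X\subseteq X^1\oplus P^0\supseteq P^0$ contracts $Z^0$, and Lemma \ref{lem:contract} applies.

Finally, let $p$ be the largest integer below $\mu n$. Then $n\leq p<mn=\dim V$. The two steps give $\rH^G_j(\cI)\cong\rH_j^G(\cG_p(V))=0$ for $j\leq p-2$.
\end{proof}

\begin{Remark}
The dimension count in Step 2 resembles the argument of Bass and Tate \cite{BT} which bounds the degrees of generators for the Milnor K-theory of a finite field extension.
\end{Remark}

\subsection{Symplectic subspaces}\label{sec:symplectic}

We return to $V=\cH_n\perp W$ with $n\geq1$. In the following two cases there is a pointwise fixed subfield $K$ with $[D:K]=2$, and $V$ becomes a polar space over $K$.

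\emph{Case I: $D$ is a field with non-trivial involution.} Put $K=F$ and fix $\theta\neq0$ with $\bar\theta=-\theta$. Then $v\mapsto h(v,v)/\theta$ is a quadratic form over $K$. Its polar form is $b(v,w)=(h(v,w)-\overline{h(v,w)})/\theta$.

\emph{Case II: $D$ is a quaternion algebra, and $G_n$ is the group of a trace-valued form $h_0$ which is hermitian for the canonical involution $\gamma$.} Write $D=K\oplus jK$, where $K/F$ is a separable quadratic extension, $ja=a^\gamma j$ for $a\in K$, and $j^\gamma=-j$. We normalise the form as $h=jh_0$. The new involution $a\mapsto ja^\gamma j^{-1}$ fixes $K$ pointwise. The $K$-component $b$ of $h_0$ is a hermitian form for $K/F$, and $b(v,v)=h_0(v,v)$. A scalar multiple of $b$ is skew-hermitian.

In both cases, $v$ is singular if and only if $h(v,v)=0$, and
\[
  b(v,w)=0\iff h(v,w)\in K .
\]
As $K$ contains no non-zero right ideal of $D$, the form $b$ is non-degenerate. The space $W$ has no non-zero singular vectors, and $\cH_n$ contains the singular subspace $\sum e_iD$ of half its dimension. So our polar space has Witt index $2n$. It is a hyperbolic quadratic space exactly in Case I with $W=0$. We put $t=2n-1$ in that case and $t=2n$ otherwise, and we write $P^\dagger$ for the orthogonal complement with respect to $b$.

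\begin{Definition}
Let $\cR$ be the poset of non-zero independent $K$-subspaces of $V$ on which $h$ is $K$-valued and alternating. Let $\cS\subseteq\cR$ consist of those on which $h$ is non-degenerate. We call them \emph{symplectic}.
\end{Definition}

\noindent Thus $\cR$ consists of the non-zero independent singular subspaces. Each of them has a basis with the same Gram matrix as a subset of a hyperbolic family. By Witt's theorem, it is contained in a symplectic subspace of dimension $2n$.

\begin{Proposition}\label{prop:symplectic}
We have $\rH^{G_n}_j(\cS)=0$ for $j\leq t-2$.
\end{Proposition}

\begin{proof}
\emph{Step 1: $\rH_j(\cR)=0$ for $j\leq t-2$.} Let $P\in\cR\cup\{0\}$ have dimension less than $t$. Let $O_P$ be the set of singular subspaces $T$ of dimension $t$ such that $T\cap P^\dagger$ has dimension $t-\dim P$ and $P+(T\cap P^\dagger)$ spans a $D$-subspace of dimension $t$. This set is open. For $T\in O_P$, the subspace $P+(T\cap P^\dagger)$ is singular and independent, so it lies in $\cR$.

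Choose $C$ such that $P\oplus C\in\cR$ has dimension $t$. In the polar space, choose a singular subspace $P^*\subseteq C^\dagger$ opposite $P$. Then $T=C\oplus P^*$ satisfies $T\cap P^\dagger=C$, so $O_P\neq\emptyset$. As before, Lemmas \ref{lem:irreducible} and \ref{lem:cone} give the claim.

\emph{Step 2: $\rH^{G_n}_*(\cS)\cong\rH^{G_n}_*(\cR)$.} We add the elements of $\cR\setminus\cS$ to $\cS$ in order of decreasing dimension and use Lemma \ref{lem:add}. Let $P$ be such an element, with stabiliser $\Gamma$. Its link is $Z=\cS_{<P}*\cR_{>P}$.

Let $R\neq0$ be the radical of $h$ on $P$, and fix a basis $(r_i)$ of $R$. A \emph{splitting} consists of a complement $P^0$ of $R$ in $P$ and a $K$-subspace $R^*\subseteq V$ with a basis $(r_i^*)$ such that
\[
  h(r_i,r_j^*)=\delta_{ij},\qquad h(R^*,R^*)=0,\qquad h(P^0,R^*)=0 .
\]
By Witt's theorem, splittings exist and $\Gamma$ permutes them transitively. A splitting defines the grading $V^1=RD$, $V^{-1}=R^*D$, $V^0=(V^1\oplus V^{-1})^\perp$. The group $\Gamma$ is the stabiliser of the graded subspace $P$ in the parabolic subgroup $(G_n)_{RD}$, so it is adapted.

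We claim that every flag in $Z$ is graded for some splitting. Write the flag as
\[
  S_1\subset\dots\subset S_a\subset X_1\subset\dots\subset X_c,\qquad S_a\subset P\subset X_1,
\]
where either part may be empty. The $S_i$ are symplectic, so we can choose $P^0$ to contain them. Choose a symplectic subspace $\hat X$ containing $P$ and all $X_i$, and put $Y=\{y\in\hat X:h(R,y)=0\}$. There is a complement $C$ of $Y$ in $\hat X$ with
\[
  X_i=(X_i\cap Y)\oplus(X_i\cap C)\qquad\text{for all }i.
\]
Since $P\subseteq X_i\cap Y$, this remains true if we replace $C$ by the graph of a linear map $C\to P$. Using a map to $P^0$, we make $C$ orthogonal to $P^0$. The spaces $C$ and $R$ are in duality, and every alternating form is the antisymmetrisation of a bilinear form. Using a map to $R$, we can therefore also make $C$ totally isotropic. Now take $R^*=C$. Then $Y=R\oplus(\hat X\cap V^0)$, and $X_i\cap Y=R\oplus(X_i\cap V^0)$ because $R\subseteq X_i$. This proves the claim.

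Let $X=X^1\oplus X^0\oplus X^{-1}$ be a graded member of $\cR_{>P}$. The subspace $X^1$ is independent and $R\subseteq X^1\subseteq RD$, so $X^1=R$. Since $h(R,X^{-1})\subseteq K$, we have $X^{-1}\subseteq R^*$. Hence $X+R^*=R\oplus X^0\oplus R^*$ lies in $\cR$, and $X\subseteq X+R^*\supseteq P+R^*$ contracts the graded part of $\cR_{>P}$. So $Z^0$ is contractible, and Lemma \ref{lem:contract} gives $\rH^\Gamma_*(Z)=0$.
\end{proof}

\subsection{The vanishing lines}

It remains to translate the three propositions into algebra.

\begin{Theorem}[Vanishing lines]\label{th:cells}
In the setting of Section \ref{sec:forms}, the following hold.
\begin{enumerate}
\item[(i)] $Q^{\bGL(D)}\bG$ has vanishing line $(2,0)$.
\item[(ii)] If $F\subseteq E\subset D$ is a subalgebra of index $m\geq2$, then $Q^{\bGL(E)}\bGL(D)$ has vanishing line $(\frac m{m-1},1)$.
\item[(iii)] In the two cases of Section \ref{sec:symplectic}, $Q^{\bSp(K)}\bG$ has vanishing line $(2,1)$ if $D$ is commutative and $W=0$, and $(2,0)$ otherwise.
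\end{enumerate}
\end{Theorem}

\begin{proof}
There is nothing to prove in rank $0$. In positive rank, we apply Lemma \ref{lem:bar} to the posets $\Delta$, $\cI$ and $\cS$. We take $z_i$ to be the $D$-span of $e_1,\dots,e_i$, the $E$-span of the first $i$ standard basis vectors, and the $K$-span of $e_1,f_1,\dots,e_i,f_i$, respectively. Every flag is conjugate to exactly one subflag. This is clear for $\cI$, and it follows from Witt's theorem for $\Delta$ and $\cS$.

Consider the subflag belonging to $n=n_1+\dots+n_p+n_0$. For $\cS$, its stabiliser is exactly $\prod_i\Sp_{2n_i}(K)\times G_{n_0}$. For $\Delta$ and $\cI$, give the $D$-span of the $i$-th block of basis vectors degree $p+1-i$, where $1\leq i\leq p$. For $\Delta$, give the dual block the opposite degree. The remaining summand gets degree $0$. The stabiliser is adapted to this grading, with
\[
  L=\prod_i\Gl_{n_i}(D)\times G_{n_0}\qquad\text{and}\qquad L=\prod_i\Gl_{n_i}(E)\times\Gl_{n_0}(D),
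\]
respectively. By Lemma \ref{lem:centre}, the hypothesis of Lemma \ref{lem:bar} holds. The theorem now follows from Propositions \ref{prop:building}, \ref{prop:subalgebra} and \ref{prop:symplectic}.
\end{proof}

\section{Group theory}

We combine the vanishing lines with the known result for symplectic groups. Afterwards we construct cohomology classes which obstruct further stability.

\subsection{Symplectic groups}

The following theorem is proved in \cite{Sch22} for all commutative local rings with infinite residue field.

\begin{Theorem}[Schlichting, Theorem 1.1 in \cite{Sch22}]\label{th:schlichting}
If $K$ is an infinite field and $n\geq1$, then $H_k(\Sp_{2n}(K),\Sp_{2n-2}(K))=0$ for $k<2n$.
\end{Theorem}

\subsection{Unitary groups over fields and quaternion algebras}

\begin{Theorem}[Fields and quaternion algebras]\label{th:sharp}
Let $D$ have infinite centre and let $n\geq0$. Then $H_k(G_{n+1},G_n)=0$ in each of the following cases:
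\begin{enumerate}
\item[(a)] $D$ is a field, $J\neq\id$, $W=0$ and $k\leq 2n$;
\item[(b)] $D$ is a field, $J\neq\id$, $W\neq0$ and $k\leq 2n+1$;
\item[(c)] $D$ is a quaternion algebra, $J$ is its canonical involution, $\varepsilon=1$ and $k\leq 2n+1$.
\end{enumerate}
\end{Theorem}

\begin{proof}
After normalising the form, we are in one of the two cases of Section \ref{sec:symplectic}. By Theorem \ref{th:cells}(iii), $Q^{\bSp(K)}\bG$ has vanishing line $(2,c)$, with $c=1$ in (a) and $c=0$ in (b) and (c). Theorem \ref{th:schlichting} and Proposition \ref{prop:transfer} give vanishing for $k<2(n+1)-c$.
\end{proof}

\subsection{Unitary groups over division algebras}

In general, we pass from $D$ to a symplectic group by way of general linear groups.

\begin{Proposition}\label{prop:tower}
In the setting of Section \ref{sec:forms}, let $K\supseteq F$ be a subfield of $D$ fixed pointwise by the involution. Let $m\geq2$, and let $K=D_0\subset D_1\subset\dots\subset D_r=D$ be subalgebras with $[D_i:D_{i-1}]\leq m$ for all $i$. Then $H_k(G_{n+1},G_n)=0$ for $k<\frac m{m-1}(n+1)-r$.
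\end{Proposition}

\begin{proof}
Put $\mu=m/(m-1)\leq2$. By Theorem \ref{th:cells}, $Q^{\bGL(D)}\bG$ has vanishing line $(\mu,0)$, and each $Q^{\bGL(D_{i-1})}\bGL(D_i)$ has vanishing line $(\mu,1)$. Applying \eqref{eq:change} and Lemma \ref{lem:lines}(a) $r$ times, we see that $Q^{\bGL(K)}\bG$ has vanishing line $(\mu,r)$.

The action of $\bGL(K)$ on $\bG$ also factors through $\bSp(K)$. Thus
\[
  Q^{\bGL(K)}\bG\simeq\bN\otimes_{\bSp(K)}\bG,\qquad\text{where }\bN=Q^{\bGL(K)}\bSp(K).
\]
We have $\bN_0=\Z$. By Theorem \ref{th:cells}(i) for the field $K$ with trivial involution, $\bN$ has vanishing line $(2,0)$, and hence also $(\mu,1)$. Lemma \ref{lem:lines}(b) shows that $Q^{\bSp(K)}\bG$ has vanishing line $(\mu,r)$. We conclude by Theorem \ref{th:schlichting} and Proposition \ref{prop:transfer}.
\end{proof}

\begin{Theorem}[Division algebras]\label{th:algebra}
Let $D$ be a division algebra of degree $d\geq2$ over an infinite centre, and let $J$, $\varepsilon$, $W$ and $n\geq 0$ be arbitrary. Then $H_k(G_{n+1},G_n)=0$ for
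\[
  k<\frac{d}{d-1}\,(n+1)-2 .
\]
If there is a chain of subalgebras $F=D_0\subset D_1\subset\dots\subset D_r=D$ with $[D_i:D_{i-1}]=2$ for all $i$, then $H_k(G_{n+1},G_n)=0$ for $k\leq 2n+1-r$.
\end{Theorem}

\begin{proof}
As $D$ is not commutative, $J\neq\id$, and we can normalise the form. The second statement is Proposition \ref{prop:tower} with $K=F$ and $m=2$.

For the first, let $K\supseteq F$ be maximal among the subfields fixed pointwise by the involution. Its centraliser $C$ is stable under the involution. By maximality, all fixed elements of $C$ lie in $K$. So every $c\in C$ satisfies the quadratic equation $c^2-(c+\bar c)c+\bar cc=0$ over $K$.

By the double centraliser theorem, the centre of $C$ is generated by $K$ and the centre of $D$. It is therefore separable over $K$. Choose a maximal subfield $E$ of $C$ which is separable over this centre. Then $E/K$ is separable, hence simple, and so $[E:K]\leq2$. The centraliser of $E$ in $D$ lies in $C$ and thus equals $E$, which gives $[D:E]=d$. Apply Proposition \ref{prop:tower} to $K\subseteq E\subset D$ with $m=d$.
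\end{proof}

\begin{Example}
For the real classical groups made discrete, and $p\geq q$, we obtain
\begin{align*}
  H_k\bigl(\U(p+1,q+1),\U(p,q)\bigr)&=0&&\text{for }k\leq2q,\text{ and for }k\leq 2q+1\text{ if }p>q,\\
  H_k\bigl(\Sp(p+1,q+1),\Sp(p,q)\bigr)&=0&&\text{for }k\leq2q+1,\\
  H_k\bigl(\SO^*(2p+4),\SO^*(2p)\bigr)&=0&&\text{for }k\leq2\lfloor p/2\rfloor-1 .
\end{align*}
\end{Example}

\subsection{Optimality}

We now show that the three bounds in Theorem \ref{th:sharp} are sharp.

\begin{Theorem}\label{th:optimal}
Let $n\geq0$, in the setting of Section \ref{sec:forms}.
\begin{enumerate}
\item[(a)] Let $D$ be a field of infinite transcendence degree over $\Q$ with non-trivial involution, and let $W=0$. Then $H_{2n+1}(G_{n+1},G_n)\neq0$.
\item[(b)] Let $D=\mathbb C$ with complex conjugation, and let $W\neq0$. Then $H_{2n+2}(G_{n+1},G_n)\neq0$.
\item[(c)] Let $W=0$. Suppose that $D$ has a valuation $\nu$ with abelian value group such that $\nu(F^\times)$ has rational rank at least $2n+2$. Then $H_{2n+2}(G_{n+1},G_n)\neq0$.
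\end{enumerate}
\end{Theorem}

\begin{proof}
(a) We use the Chern classes $c_j\in H^j(\Gl_m(D);\Omega^j_{D/\Q})$ of \cite{Gro}. The class $c_j$ is obtained from the $j$-th cup power of the cocycle $g\mapsto dg\cdot g^{-1}$ by applying the polarisation of the invariant polynomial $X\mapsto\operatorname{tr}\Lambda^jX$. It vanishes on $\Gl_{j-1}(D)$. On diagonal matrices, it is the $j$-th elementary symmetric polynomial in the commuting classes given by $\dlog$ of the diagonal entries. In particular, the class $c_{2n+1}$ on $G_{n+1}\leq\Gl_{2n+2}(D)$ vanishes on $G_n\leq\Gl_{2n}(D)$.

Choose $a_1,b_1,\dots,a_n,b_n\in F^\times$ and $u\in D^\times$ such that the $a_i$, the $b_i$ and $u/\bar u$ are algebraically independent. For this we can take $u=1+x\theta$, with $\bar\theta=-\theta\neq0$ and $x\in F$ transcendental over $\Q(\theta,a_i,b_i)$. Consider the commuting elements $\diag(a_i,a_i^{-1})$ and $\diag(b_i,b_i^{-1})$ on the $i$-th hyperbolic plane, and $\diag(u,\bar u^{-1})$ on the last one. On their Pontryagin product, $c_{2n+1}$ takes the value
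\[
  \pm2^n\dlog a_1\wedge\dlog b_1\wedge\dots\wedge\dlog a_n\wedge\dlog b_n\wedge\dlog(u/\bar u)\neq0 .
\]
So $H_{2n+1}(G_n)\to H_{2n+1}(G_{n+1})$ is not surjective.

(b) We have $G_{n+1}=\U(p+1,n+1)$ for some $p>n$. As a Lie group, it retracts onto $\U(p+1)\times\U(n+1)$. The top Chern class of the second factor gives a class in $H^{2n+2}(G_{n+1};\Z/2)$ which vanishes on $G_n=\U(p,n)$. It is non-zero on the subgroup of order two generated by $(1,-1)$, so $H_{2n+2}(G_{n+1},G_n;\Z/2)\neq0$. The integral relative homology vanishes in degree $2n+1$ by Theorem \ref{th:sharp}. The claim follows from the universal coefficient theorem.

(c) Put $m=2n+2$ and $A=\Lambda^m(\nu(D^\times)\otimes\Q)$. Since $D$ is infinite, the tuples of vectors in general position in $D^m$ span a resolution of $\Z$. On $(m+1)$-tuples, define a $\Gl_m(D)$-invariant function by
\[
  \varphi\Bigl(v_1,\dots,v_m,\sum v_ia_i\Bigr)=\nu(a_1)\wedge\dots\wedge\nu(a_m)\in A .
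\]
For a commutative field, this is the image of Suslin's cocycle with value $\{a_1,\dots,a_m\}$ in Milnor K-theory \cite{Sus,NS}. Suslin's cocycle induces a map $H_m(\Gl_m)\to K_m^M$ which sends the Pontryagin product of the matrices $\diag(1,\dots,a_i,\dots,1)$, with $a_i$ in position $i$, to $\pm\{a_1,\dots,a_m\}$.

We check that $\varphi$ is a cocycle for $D$ as well. Every $(m+2)$-tuple in general position has the form $(v_1,\dots,v_m,\sum v_ic_i,\sum v_ic_ix_i)$, with $c_i,x_i\in D^\times$ and the $x_i$ distinct. The coefficients belonging to its faces are the $c_i$, the $c_ix_i$, and, for each $i$, the elements $c_j(x_j-x_i)$ for $j\neq i$ together with $x_i$. So the coboundary of $\varphi$ depends only on the values $\nu(c_i)$, $\nu(x_i)$ and $\nu(x_i-x_j)$. The same values occur in the commutative field of Hahn series over $\Q$ with exponents in $\nu(D^\times)$. Indeed, the points $0,x_1,\dots,x_m$ can be realised one at a time, by adding a monomial with generic coefficient to a nearest earlier point. Hence the coboundary vanishes.

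We obtain a class in $H^m(\Gl_m(D);A)$. It vanishes on every subgroup fixing a non-zero vector, because for such a subgroup the comparison map from the standard resolution can be chosen to be zero in positive degrees. In particular, it vanishes on $G_n$.

Choose $a_1,b_1,\dots,a_{n+1},b_{n+1}\in F^\times$ with linearly independent values. Consider the Pontryagin product of the elements $\diag(a_i,a_i^{-1})$ and $\diag(b_i,b_i^{-1})$ on the $i$-th hyperbolic plane, for $1\leq i\leq n+1$. Expand it multilinearly in the diagonal torus of $\Gl_m(F)$. Terms which omit a coordinate contribute zero, and the others add up to
\[
  \pm2^{n+1}\,\nu(a_1)\wedge\nu(b_1)\wedge\dots\wedge\nu(a_{n+1})\wedge\nu(b_{n+1})\neq0 .
\]
So $H_m(G_n)\to H_m(G_{n+1})$ is not surjective.
\end{proof}

\begin{Remark}
Part (c) is an analogue of \cite[Theorem 1.2]{Sch22}. Its hypothesis holds for all $n$ if we replace any given $D$ by $D\otimes_FF(x_1,x_2,\dots)$, with the valuation given by the lexicographically lowest monomial. Taking $D$ to be a quaternion algebra shows that Theorem \ref{th:sharp}(c) is sharp. It also follows that no stability range valid for all division algebras of a given degree and type can have slope larger than two.
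\end{Remark}

\begin{Remark}
Orthogonal groups have to be excluded. The argument for (b), with the top Stiefel--Whitney class in place of the Chern class, shows that
\[
  H_{n+1}\bigl(\Orth(n+1,n+1),\Orth(n,n);\Z/2\bigr)\neq0
\]
over the real numbers. Together with \cite{Ess,SW,Sch22}, our results therefore give the optimal ranges over infinite fields: $k\leq n$ for orthogonal groups, $k\leq2n$ for hyperbolic unitary groups, and $k\leq2n+1$ for all other unitary groups and for symplectic groups.
\end{Remark}

\end{document}
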